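\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathcal{F}}

\title{Odd cycles under smooth conditions:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be an $(\alpha,\beta)$-quasi-smooth family of bipartite graphs and let $\delta>0$.
The main theorem of Jiang, Longbrake and Ma in \cite{JLM} asserts that, for large odd $k$ and large $n$,
every $n$-vertex $\F\cup\{C_k\}$-free graph with minimum degree at least $\delta n^{\alpha-1}$ is bipartite.
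This is false as stated, already for $\F=\{C_4\}$.

We give a short, self-contained proof of a corrected theorem. Under the same hypotheses, only a bounded
number of vertices lie on odd cycles, and all of them are cut vertices. In particular, the original
conclusion holds for $2$-connected graphs and for graphs without short odd cycles. It also holds for all
graphs when $\delta>6^{1-\alpha}\rho$, where $\rho$ is the upper density of $\F$, and this constant is sharp
for $C_4$. The application to Tur\'an numbers in \cite{JLM} remains valid.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a family of graphs. A graph is \emph{$\F$-free} if none of its subgraphs is isomorphic to a member
of $\F$. We write $\ex(n,\F)$ for the largest number of edges of an $\F$-free graph on $n$ vertices. The same
maximum over bipartite graphs is denoted by $z(n,\F)$, and over bipartite graphs with parts of sizes $m$ and
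$n$ by $z(m,n,\F)$. Erd\H{o}s and Simonovits \cite{ES} conjectured that for every finite $\F$ there is an odd
$k$ with $\ex(n,\F\cup\{C_3,C_5,\dots,C_k\})=(1+o(1))z(n,\F)$. Of the following two classes of families, the
first comes from \cite{AKSV} and the second, which contains it, from \cite{JLM}.

\begin{definition}\label{def:smooth}
Let $2>\alpha>\beta\ge1$ and $\rho>0$. A family $\F$ of bipartite graphs is \emph{$(\alpha,\beta)$-smooth}
with relative density $\rho$ if $z(m,n,\F)=\rho mn^{\alpha-1}+O(n^\beta)$ for $m\le n$. It is
\emph{$(\alpha,\beta)$-quasi-smooth} with upper density $\rho$ if $\ex(n,\F)=\Omega(n^\alpha)$ and, for some
$C>0$,
\begin{equation}\label{eq:z}
z(m,n,\F)\le\rho mn^{\alpha-1}+Cn^\beta\qquad\text{whenever }m\le n.
\end{equation}
\end{definition}

Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} proved the conjecture for smooth families by means of
sparse regularity. They also showed that, for such a family, large odd $k$ and large $n$, minimum degree
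$\rho(2n/5+o(n))^{\alpha-1}$ forces an $n$-vertex $\F\cup\{C_k\}$-free graph to be bipartite. The main theorem
of Jiang, Longbrake and Ma is the following much stronger assertion.

\begin{statement}[{\cite[Theorem 1.6]{JLM}}]\label{st:JLM}
Let $\F$ be $(\alpha,\beta)$-quasi-smooth and let $\delta>0$. If $k\ge k_0(\F,\delta)$ is odd and $n$ is
sufficiently large, then all $n$-vertex $\F\cup\{C_k\}$-free graphs with minimum degree at least
$\delta n^{\alpha-1}$ are bipartite.
\end{statement}

This statement cannot be proved as it stands, because it is false. The family $\{C_4\}$ is
$(3/2,1)$-quasi-smooth with upper density $1$, by the bound $z(m,n,C_4)\le m\sqrt n+n$ of \cite{KST} and the
existence of projective planes. A sparse version of a construction of H\"aggkvist \cite{Hag} now gives a
counterexample.

\begin{proposition}\label{prop:example}
For infinitely many $n$ there is a non-bipartite $C_4$-free graph on $n$ vertices that has minimum degree
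greater than $\sqrt{n/6}$ and contains no $C_k$ for any odd $k\ge5$.
\end{proposition}

\begin{proof}
For a prime power $q$, the incidence graph of a projective plane of order $q$ is bipartite, $C_4$-free and
$(q+1)$-regular, with $2(q^2+q+1)$ vertices. Take three disjoint copies, choose a vertex in each, and join the
three chosen vertices by a triangle. Then $n=6(q^2+q+1)$, and the minimum degree is $q+1>\sqrt{n/6}$. Every
cycle other than the triangle lies within one copy, so it is even and has length at least $6$.
\end{proof}

Our main result keeps the hypotheses of Statement~\ref{st:JLM} and shows that a bounded set of cut vertices, as
in this example, is the only possible obstruction.

\begin{theorem}\label{thm:main}
Let $\F$ be $(\alpha,\beta)$-quasi-smooth and let $\delta>0$. There are $K$ and $k_0$ such that the following
holds for every odd $k\ge k_0$ and all sufficiently large $n$. If $G$ is an $n$-vertex $\F\cup\{C_k\}$-free
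graph with minimum degree at least $\delta n^{\alpha-1}$, then at most $K$ vertices of $G$ lie on odd cycles,
and each of them is a cut vertex of $G$.

In particular, $G$ is bipartite if it has no cut vertex, or if it has no odd cycle of length at most $K$. In
all cases $G$ can be made bipartite by deleting at most $\binom K2$ edges.
\end{theorem}

The argument in \cite{JLM} builds a $k$-cycle through one prescribed edge. It uses a robust reachability
lemma, Chernoff's inequality and several nested subgraphs to keep four paths disjoint while controlling their
total length. We count edges instead. Every edge of a non-bipartite block lies on a short odd cycle, whereas a
$C_k$-free graph has few such edges. The same proof corrects \cite[Theorem 1.8]{JLM}, the version of
Statement~\ref{st:JLM} for even cycles, which Proposition~\ref{prop:example} also refutes. Our $k_0$ is larger
than the explicit value stated there.

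\begin{theorem}\label{thm:main2}
For every $\ell\ge2$, Theorem~\ref{thm:main} also holds with $\F=\{C_{2\ell}\}$ and $\alpha=1+1/\ell$.
\end{theorem}

We give two applications. The first replaces $2n/5$ by $n/6$ in the theorem of \cite{AKSV}. Together with
Proposition~\ref{prop:example}, it shows that for $\F=\{C_4\}$, Statement~\ref{st:JLM} is true exactly when
$\delta>1/\sqrt6$.

\begin{theorem}\label{thm:six}
If $\F$ is $(\alpha,\beta)$-quasi-smooth with upper density $\rho$, then Statement~\ref{st:JLM} holds for
every $\delta>6^{1-\alpha}\rho$.
\end{theorem}

The second is \cite[Theorem 1.7]{JLM}. It was deduced there from Statement~\ref{st:JLM}, and we check that
Theorem~\ref{thm:main} suffices.

\begin{theorem}\label{thm:turan}
Let $\F$ be $(\alpha,\beta)$-smooth, let $k\ge k_0(\F)$ be odd, and let $n$ be sufficiently large. Every
$n$-vertex $\F\cup\{C_k\}$-free graph with $\ex(n,\F\cup\{C_k\})$ edges has a set of $O(n^{1+\beta-\alpha})$
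vertices that meets $O(n^\beta)$ edges and whose removal leaves a bipartite graph. Moreover,
$\ex(n,\F\cup\{C_k\})=z(n,\F)+O(n^\beta)$.
\end{theorem}

These results have predecessors for graphs of linear minimum degree. H\"aggkvist \cite{Hag} found odd cycles of
prescribed length in $2$-connected non-bipartite graphs. Gy\H{o}ri, Nikiforov and Schelp \cite{GNS} showed that
graphs without long odd cycles become bipartite after boundedly many deletions. Yuan and Peng \cite{YP} proved
that $n/6$ is the minimum degree threshold for a $C_k$-free graph to be bipartite when $k\ge11$ is odd.

Section~\ref{sec:lemmas} contains three short lemmas, and Section~\ref{sec:even} treats even cycles. We prove
Theorems~\ref{thm:main} and~\ref{thm:main2} in Section~\ref{sec:main} and the applications in
Section~\ref{sec:applications}. Section~\ref{sec:remarks} locates the gap in \cite{JLM}.

The \emph{ball} of radius $r$ about $u$ is the set of vertices within distance $r$ of $u$. We use two standard
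facts without comment. Every graph has a spanning bipartite subgraph in which each vertex keeps at least half
of its degree, and every graph with $n$ vertices and $m>0$ edges has a subgraph of minimum degree at least
$m/n$.

\section{Some general lemmas}\label{sec:lemmas}

As in \cite{JLM}, we start by showing that balls of bounded radius have linear size. We need less than
\cite[Lemma 2.2]{JLM}, and a cruder estimate is enough.

\begin{lemma}\label{lem:ball}
Let $\F$ satisfy \eqref{eq:z} and let $\delta>0$. Put $r=\lfloor1/(\alpha-\beta)\rfloor+1$ and
$\mu=(\delta/(8\rho))^{1/(\alpha-1)}$. Let $n$ be sufficiently large, and let $H$ be an $\F$-free graph with at
most $n$ vertices and minimum degree at least $\delta n^{\alpha-1}$. Then every ball of radius $r$ in $H$ has
more than $\mu n$ vertices.
\end{lemma}

\begin{proof}
Pass to a spanning bipartite subgraph with parts $X,Y$ and minimum degree at least $(\delta/2)n^{\alpha-1}$.
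Let $U_i$ be its ball of radius $i$ about a given vertex. Applying \eqref{eq:z} to the pairs
$(U_i\cap X,U_{i+1}\cap Y)$ and $(U_i\cap Y,U_{i+1}\cap X)$ gives
\[
\frac\delta2\,n^{\alpha-1}|U_i|\le\sum_{v\in U_i}d(v)\le2\rho|U_i||U_{i+1}|^{\alpha-1}+2Cn^{\beta-1}|U_{i+1}|.
\]
Suppose that $|U_r|\le\mu n$. Then for each $i<r$ the first term on the right is at most half of the left-hand
side, so $|U_{i+1}|\ge\frac{\delta}{8C}n^{\alpha-\beta}|U_i|$. Since $r(\alpha-\beta)>1$, this gives $|U_r|>n$
for large $n$, a contradiction.
\end{proof}

The next lemma is the usual ear argument, with attention paid to lengths.

\begin{lemma}\label{lem:ear}
Let $B$ be a non-bipartite graph such that $B$ and all the graphs $B-x$, for $x\in V(B)$, are connected and have
diameter at most $D$. Then every edge of $B$ lies on an odd cycle of length at most $D^2+3D+1$.
\end{lemma}

\begin{proof}
We claim that if $x$ lies on an odd cycle $Q$ of length $m$, then every edge $xy$ lies on an odd cycle of length
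at most $m+D$. We may assume that $xy\notin E(Q)$. Follow $xy$ by a shortest path in $B-x$ from $y$ to
$V(Q)\setminus\{x\}$, possibly of length zero. This gives a path of length at most $D+1$ that meets $Q$ exactly
in its two ends. The two arcs of $Q$ between these ends have opposite parities and lengths at most $m-1$. One
of them completes the required cycle.

Since $B$ is not bipartite, some edge lies within a level of a breadth-first search tree. Hence $B$ has an odd
cycle of length at most $2D+1$. Every edge of $B$ is the last edge of a walk of length at most $D+1$ that starts
on this cycle. Applying the claim along the walk gives the bound $2D+1+(D+1)D$.
\end{proof}

Alon and Shikhelman used the following argument for triangles, in their bound on the number of triangles in a
graph with a forbidden odd cycle \cite[Section 3.2]{AS}. It works equally well for longer cycles.

\begin{lemma}\label{lem:few}
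Let $3\le m<k$. In an $n$-vertex $C_k$-free graph, at most $2^m\ex(n,C_{k-m+2})$ edges lie on cycles of
length $m$.
\end{lemma}

\begin{proof}
For each such edge $e$, fix an $m$-cycle $Q_e$ through $e$. Choose a set $S$ of vertices uniformly at random,
and call $e$ \emph{good} if $S\cap V(Q_e)$ consists exactly of the two ends of $e$. This has probability
$2^{-m}$, so it suffices to show that the good edges never contain a cycle of length $k-m+2$. Such a cycle would
lie inside $S$. Replace one of its edges $e$ by the path $Q_e-e$, whose inner vertices are outside $S$. The
result is a cycle of length $(k-m+1)+(m-1)=k$, a contradiction.
\end{proof}

\section{An expansion lemma for $C_{2\ell}$-free graphs}\label{sec:even}

For Theorem~\ref{thm:main}, the only further ingredient is the classical bound
$\ex(n,C_{2\ell})=O_\ell(n^{1+1/\ell})$ of Bondy and Simonovits \cite{BS}. To keep the paper self-contained, we
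include a variant of their breadth-first search argument with a weaker constant. It also gives the expansion
needed for Theorem~\ref{thm:main2} (compare \cite[Lemma 3.2(1)]{JLM}).

\begin{lemma}\label{lem:even}
Let $\ell\ge2$. In a $C_{2\ell}$-free graph with minimum degree at least $d>0$, every ball of radius $\ell$ has
at least $(d/(20\ell^3))^\ell$ vertices. Consequently, $\ex(n,C_{2\ell})\le20\ell^3n^{1+1/\ell}$.
\end{lemma}

\begin{proof}
Pass to a spanning bipartite subgraph with minimum degree at least $d/2$. Let $T$ be a breadth-first search tree
from a given vertex, with levels $N_i$ and balls $U_i=N_0\cup\dots\cup N_i$. Since $U_i$ spans at least
$(d/4)|U_{i-1}|$ edges, it suffices to show that it spans at most $5\ell^3|U_i|$ edges for $1\le i\le\ell$.

Suppose that this fails for some $i$. Each non-tree edge inside $U_i$ joins some $N_p$ to $N_{p+1}$, and its
ends have their lowest common ancestor in some $N_q$, where $0\le q<p<\ell$. There are fewer than $\ell^2/2$
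such pairs $(p,q)$, so we can fix one that is shared by more than $8\ell|U_i|$ edges. Colour the vertices of
$N_{q+1}$ red or blue, uniformly and independently, and let descendants inherit these colours. Keep an edge with
pair $(p,q)$ if its end in $N_p$ is red and its end in $N_{p+1}$ is blue. This has probability $1/4$, so some
colouring keeps more than $2\ell|U_i|$ edges.

The kept edges contain a subgraph of minimum degree at least $2\ell$, and hence a path $P$ of odd length
$2\ell-2(p-q)-1\ge1$. Let its ends be $x\in N_p$ and $y\in N_{p+1}$. Consecutive vertices of $P$ have the same
ancestor in $N_q$, so $x$ and $y$ do too, while their ancestors in $N_{q+1}$ have different colours. Thus the
$x,y$-path in $T$ has length $2(p-q)+1$. Its only inner vertex in $N_p\cup N_{p+1}$ is the parent of $y$. This
is a blue vertex of $N_p$, so it is not on $P$. The two paths therefore form a $C_{2\ell}$, a contradiction.

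For the last assertion, a $C_{2\ell}$-free graph with $n$ vertices and $m>0$ edges has a subgraph of minimum
degree at least $m/n$, so $(m/(20\ell^3n))^\ell\le n$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:main2}}\label{sec:main}

We first outline the argument. Expansion bounds the diameters in Lemma~\ref{lem:ear}, so every edge of a
non-bipartite block lies on a short odd cycle. By Lemma~\ref{lem:few}, such a block has $o(n^\alpha)$ edges. But
a block that contains a vertex other than a cut vertex has $\Omega(n^\alpha)$ edges, again by expansion.

Recall that a \emph{block} is a maximal connected subgraph with no cut vertex of its own. Every cycle lies in a
block, and a path with both ends in a block stays in that block. The \emph{block forest} has the blocks and the
cut vertices as its nodes, and each block is joined to the cut vertices it contains. Its leaves are the blocks
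that contain exactly one cut vertex.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}]
Call a non-empty $\F$-free graph \emph{thick} if it has at most $n$ vertices and minimum degree at least
$(\delta/2)n^{\alpha-1}$. By Lemma~\ref{lem:ball}, or by Lemma~\ref{lem:even} when $\F=\{C_{2\ell}\}$, there are
positive integers $r,t$, depending only on $\F$ and $\delta$, such that for large $n$ every ball of radius $r$
in a thick graph has more than $n/t$ vertices. Put
\[
K=3t,\qquad D=(2r+1)t,\qquad L=D^2+3D+1,\qquad k_0=L+\lceil2/(\alpha-1)\rceil .
\]
Every component of a thick graph has diameter at most $D$, since a shortest path of length $D$ would contain the
centres of $t$ disjoint balls of radius $r$. Now let $k\ge k_0$ be odd, let $n$ be large, and let $G$ be as in
the theorem.

\medskip\noindent
\emph{Step 1: every block contains at most $K$ cut vertices.}
If a block $B$ is a leaf of the block forest, with cut vertex $x$, then $B-x$ is thick. These graphs are
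disjoint for different leaves, so there are fewer than $t$ leaves. In any forest, the sum of $d(v)-2$ over the
nodes $v$ of degree at least $3$ is at most the number of leaves. As $d(v)\le3(d(v)-2)$ for these nodes,
\begin{equation}\label{eq:forest}
\text{the nodes of degree at least $3$ in the block forest have total degree at most $K$.}
\end{equation}
In particular, every node has degree at most $K$.

\medskip\noindent
\emph{Step 2: every non-bipartite block $B$ has $o(n^\alpha)$ edges.}
The graphs $G$ and $G-x$ are thick for every vertex $x$, and paths between vertices of $B$ stay in $B$. Hence
the connected graphs $B$ and $B-x$ have diameter at most $D$. By Lemma~\ref{lem:ear}, every edge of $B$ lies on
an odd cycle of length at most $L$. Since $k-m+2$ is even when $m$ is odd, Lemmas~\ref{lem:few}
and~\ref{lem:even} give
\[
e(B)\le\sum_{\substack{3\le m\le L\\ m\text{ odd}}}2^m\ex(n,C_{k-m+2})
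=O_k\bigl(n^{1+2/(k-L+2)}\bigr)=o(n^\alpha).
\]

\noindent
\emph{Step 3: a non-bipartite block $B$ consists of cut vertices.}
Delete from $B$ the at most $K$ cut vertices of $G$ that it contains. Any remaining vertex has all of its
$G$-neighbours in $B$. So if any vertex remains, the remaining graph is thick, and
$e(B)\ge\frac12\cdot\frac nt\cdot\frac\delta2n^{\alpha-1}$. This contradicts Step~2.

\medskip
Every odd cycle lies in a non-bipartite block, so all its vertices are cut vertices. By Step~3, a non-bipartite
block $B$ has degree $|V(B)|\ge3$ in the block forest. By \eqref{eq:forest}, these blocks have at most $K$
vertices in total.
\end{proof}

\section{Proofs of Theorem~\ref{thm:six} and Theorem~\ref{thm:turan}}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $k_0$ from Theorem~\ref{thm:main}, and suppose that a graph $G$ as in that theorem is not bipartite. An odd
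cycle gives a block with at least three cut vertices, so the block forest has at least three leaves. One of
them, say $B$ with cut vertex $x$, has $|V(B-x)|\le n/3$. The graph $B-x$ contains no cut vertex of $G$, so it is
bipartite. Let its parts have sizes $a\le b$, so that $a\le n/6$. Summing degrees over the larger part and using
\eqref{eq:z}, we get
\[
(\delta n^{\alpha-1}-1)b\le\rho ab^{\alpha-1}+Cb^\beta\le(\rho a^{\alpha-1}+Cn^{\beta-1})b .
\]
Hence $\delta\le6^{1-\alpha}\rho+o(1)$, a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
We follow the deletion argument of \cite[Section 5]{JLM}. Put $\lambda=\rho/2^\alpha$. As $a(n-a)^{\alpha-1}$ is
increasing for $0\le a\le n/2$, smoothness gives $z(n,\F)=\lambda n^\alpha+O(n^\beta)$. Take $K$ and $k_0$ from
Theorem~\ref{thm:main} with $\delta=\lambda/2$, and let $G$ be extremal, so that $e(G)\ge z(n,\F)$.

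Delete vertices of current degree less than $\delta n^{\alpha-1}$ one at a time, for as long as possible, and
let $s$ be the number deleted. At least $(\lambda/2)n^\alpha-O(n^\beta)$ edges remain, so $n-s\to\infty$. By
Theorem~\ref{thm:main}, deleting at most $K$ further vertices leaves a bipartite graph. The deleted vertices
meet at most $s\delta n^{\alpha-1}+Kn$ edges. Therefore
\[
z(n,\F)\le e(G)\le s\delta n^{\alpha-1}+Kn+\lambda(n-s)^\alpha+O(n^\beta)
\le\lambda n^\alpha-\frac\lambda2\,sn^{\alpha-1}+O(n^\beta),
\]
where we used $(n-s)^\alpha\le(n-s)n^{\alpha-1}$. Thus $sn^{\alpha-1}=O(n^\beta)$, and all the assertions follow.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The gap in \cite[Section 4]{JLM} is in the estimate $|W_0|\le(L+1)n/\log n$. In the notation used there,
$\mathcal P$ is a family of paths starting at $u$, the path $Q$ starts at a neighbour $v$ of $u$, and $|W_0|$
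counts paths of $\mathcal P$ that meet $Q$. The robust reachability lemma bounds the number of paths of
$\mathcal P$ through each vertex \emph{other than $u$}. But $Q$ may contain $u$, and this can be unavoidable when
$u$ is a cut vertex. In that case every path of $\mathcal P$ meets $Q$. The proof for $C_{2\ell}$-free graphs
contains the same step.

\item The counterexample is not special to $C_4$ or to triangles. Let $\F$ be any
$(\alpha,\beta)$-quasi-smooth family of $2$-connected graphs, and let $J$ be a fixed $2$-connected $\F$-free
graph, for instance an odd cycle. For large $m$ there is a bipartite $\F$-free graph with at most $m$ vertices
and minimum degree $\Omega(m^{\alpha-1})$. Attach a separate copy of it at each vertex of $J$. The resulting
$n$-vertex graph is $\F$-free, has minimum degree $\Omega(n^{\alpha-1})$, and has $J$ as a block that contains
all its odd cycles. So Statement~\ref{st:JLM} fails for every such $\F$ once $\delta$ is small, and the constant
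$K$ in Theorem~\ref{thm:main} must grow as $\delta\to0$.

\item Section~\ref{sec:main} uses $\F$ only to know that balls of some bounded radius in thick graphs have linear
size. This is essentially property (P1) of \cite[Section 6]{JLM}. Theorem~\ref{thm:main} therefore holds for
every family $\F$ and exponent $\alpha>1$ with this property.
\end{enumerate}

\end{document}
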